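# Knotted $n$-spheres whose projections have one or two singular components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\geq3$. One surgery on $S^{n-1}\times S^1$, along the graph of an explicit function, gives a knotted standard $n$-sphere in $\mathbb R^{n+2}$ whose projection has only double points, forming two components. This is a short proof of a theorem which Ogasa proved for $n\geq5$. One further move joins the two components. The resulting projection is not the projection of any unknotted sphere.

## 1. Introduction and Main results

Knots of codimension two are often studied through their projections to a hyperplane (see [G], [CS] for surfaces and [R] for higher dimensions). A classical knot needs at least three crossings to be knotted. Ogasa [O1] found that the corresponding statement fails in high dimensions. We give a simpler proof of his theorem and sharpen it.

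All manifolds and maps are smooth. An *$n$-knot* is an oriented submanifold $K\subset\mathbb R^{n+1}\times\mathbb R$ diffeomorphic to the standard $n$-sphere. Two oriented submanifolds are *equivalent* if an orientation preserving diffeomorphism of $\mathbb R^{n+2}$ carries one to the other, orientations included. A knot is *unknotted* if it is equivalent to the unit sphere of $\mathbb R^{n+1}\times\{0\}$, and *truly knotted* otherwise. We write $-K$ for the reverse of $K$ and $K^*$ for its mirror image.

We call the last coordinate the *height*, and let $\pi:\mathbb R^{n+1}\times\mathbb R\to\mathbb R^{n+1}$ forget it. When $\pi|_K$ is a self-transverse immersion, $P=\pi(K)$ is called the *projection* of $K$. Its *singular point set* is the set of points with more than one preimage in $K$, and $\mu(P)$ is the number of components of this set.

**Problem** ([O1, Problem A]). Must an $n$-knot be unknotted if its projection $P$ has only double points and $\mu(P)\leq2$?

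Ogasa showed that the answer is negative for $n\geq5$. In §2 we prove:

**Theorem 1.** *For every $n\geq3$ there is a submanifold $K\subset\mathbb R^{n+2}$ with a projection $P$ such that*

1. *$K$ is diffeomorphic to the standard $n$-sphere;*
2. *every singular point of $P$ is a double point;*
3. *$\mu(P)=2$;*
4. *$K$ is truly knotted.*

**Note.** The proof in [O1] starts from an immersed 3-sphere in $\mathbb R^6$, which is thickened and lifted to $\mathbb R^7$. Two copies are moved so that they link on the boundary of a 6-ball, and are spliced with that boundary. This gives the case $n=5$, and the other cases follow by an induction with spun knots. Here we attach a single handle, whose core is a graph. No immersed 3-spheres, splicing or spinning are needed, and all $n\geq3$ are treated at once.

We keep two ideas from [O1]: lifting an immersed manifold of codimension zero to a Seifert hypersurface, and detecting the knot in the infinite cyclic covering. Building knots from Seifert hypersurfaces with prescribed linking numbers goes back to [K] and [L2].

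The same knot gives stronger forms of the other two theorems of [O1]. In §4 we prove:

**Theorem 2.** *For every $n\geq3$ and $m\geq1$ there is a projection $P$ of an $n$-knot, with only double points and with $\mu(P)=m$, such that all $n$-knots with projection $P$ are truly knotted.*

**Note.** Such projections were obtained in [O1] for $n\geq5$ and $m=2$. They were obtained in [O2] for $n\geq3$, with more components, by means of the Kummer surface. In [O3, §3] Ogasa asks for the least possible number of components in low dimensions. For every $n\geq3$ it is one (see the Note in §4).

Theorem 2 is deduced from the case $M=S^n$ of the following theorem, which we prove in §3. In [O1] it is proved for one manifold $M$, not a sphere, in each dimension $n\geq5$.

**Theorem 3.** *Let $n\geq3$, and let $M$ be any closed connected $n$-manifold which embeds in $\mathbb R^{n+1}$. There are submanifolds $K_0,K_1\subset\mathbb R^{n+2}$ diffeomorphic to $M$, with projections $P_0,P_1$, such that*

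1. *$\mu(P_0)=0$ and $\mu(P_1)=1$;*
2. *every singular point of $P_1$ is a double point;*
3. *$K_0$ is equivalent to none of $K_1$, $-K_1$, $K_1^*$, $-K_1^*$.*

## 2. The proof of Theorem 1

We first define $K$. Identify an open tubular neighborhood of the standard $S^{n-1}\subset\mathbb R^{n+1}$ with $S^{n-1}\times\mathbb C$. Since $n\geq3$, we may regard $S^2=\mathbb C\cup\{\infty\}$ as a great sphere of $S^{n-1}$. Define $f:S^2\to\mathbb C$ by

$$f(z)=\frac{z^2-1}{(1+|z|^2)^2}.$$

In the coordinate $\zeta=1/z$ we have $f=\bar\zeta^{2}(1-\zeta^2)/(1+|\zeta|^2)^2$. So $f$ is smooth, and its zeros are $-1$, $1$ and $\infty$. At $\pm1$ it is an orientation preserving local diffeomorphism, and at $\infty$ the function $|f|$ has a nondegenerate minimum.

Hence a small $r>0$ is a regular value of $|f|$, and $\{|f|\leq r\}$ consists of three disjoint discs

$$D_0\ni-1,\qquad D_+\ni1,\qquad D_-\ni\infty.$$

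Moreover $f$ maps $\partial D_0$ diffeomorphically onto the circle $|w|=r$. In $S^{n-1}\times\mathbb C$ put

$$U=S^{n-1}\times\{|w|\leq r\},\qquad A=\{(z,f(z))\mid z\in S^2\}.$$

The sphere $A$ is isotopic to $S^2\times\{0\}$ and transverse to $\partial U$. So it has a thin tubular neighborhood $N=S^2\times D^{n-1}$ in $\mathbb R^{n+1}$ which meets $U$ exactly in the fibers over the three discs. Then $\partial N$ and $\partial U$ meet transversely in

$$\Sigma_i=\partial D_i\times S^{n-2}\qquad(i=0,+,-).$$

Choose a function $h:S^2\to\mathbb R$ equal to $0$ near $D_0$, to $1$ near $D_+$, and to $-1$ near $D_-$. Leave $U$ at height $0$, and lift the fiber of $N$ over $z$ to height $h(z)$. Let $\widetilde N$ and $\widetilde A$ be the lifts of $N$ and $A$. Then $\widetilde N$ meets $U$ only in the ball $D_0\times D^{n-1}$. Thus

$$V=U\cup\widetilde N$$

is $U$ with one 2-handle $(S^2-\operatorname{Int}D_0)\times D^{n-1}$ attached. Round its corner $\Sigma_0$ inside $\mathbb R^{n+1}\times\{0\}$, and put $K=\partial V$.

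**Proof of (1).** The attaching circle of the handle is the graph of $f|_{\partial D_0}$ in $\partial U=S^{n-1}\times S^1$. It meets $S^{n-1}\times\{r\}$ transversely in one point. Attach the same handle to $D^n\times S^1$ instead of $U$; the boundary of the result is still $K$. Now $D^n\times S^1$ is a ball with a 1-handle whose belt sphere is $S^{n-1}\times\{r\}$. A 2-handle whose attaching circle meets this belt sphere transversely in one point cancels the 1-handle [M, Theorem 5.4]. Hence $K$ is diffeomorphic to $\partial D^{n+1}$.

**Proof of (2) and (3).** $K$ consists of a part of $\partial U$ and a part of $\partial\widetilde N$, joined along $\Sigma_0$. The map $\pi$ embeds each part. Away from the join, the two images meet exactly in $\Sigma_+$ and $\Sigma_-$, and they meet transversely. Each $\Sigma_\pm\cong S^1\times S^{n-2}$ is connected because $n\geq3$.

**Proof of (4).** Put $\Lambda=\mathbb Z[t,t^{-1}]$, and let $X_K$ be the infinite cyclic covering of $S^{n+2}-K$. For an unknotted knot this space is contractible, so it suffices to show that $H_2(X_K)\neq0$.

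The vertical direction is transverse to $V$. A cycle $c$ in $V$ can therefore be pushed slightly up or down to cycles $c^+$, $c^-$ in $Y=S^{n+2}-V$. The space $X_K$ consists of copies $t^kY$ $(k\in\mathbb Z)$, consecutive ones being joined across a copy of $\operatorname{Int}V$. As in [L2], the Mayer–Vietoris sequence gives an exact sequence

$$H_2(V)\otimes\Lambda\xrightarrow{\ \varphi\ }H_2(Y)\otimes\Lambda\longrightarrow H_2(X_K),\qquad\varphi(c)=tc^+-c^-.$$

Let $B=S^{n-1}\times\{0\}$ be the core of $U$. Since $U\cap\widetilde N$ is a ball, $H_2(V)$ is generated by $\widetilde A$, together with $B$ when $n=3$.

Let $\ell:H_2(Y)\otimes\Lambda\to\Lambda$ be the linking number with $B$, extended $\Lambda$-linearly. It counts intersections with the vertical half-cylinder $B\times[0,\infty)$. For $\widetilde A^\pm$ it thus counts, with their local degrees, the zeros of $f$ over which that cycle has positive height. For $\widetilde A^+$ these zeros are $-1$ and $1$. For $\widetilde A^-$ there is only the zero $1$. Hence

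$$\ell(\widetilde A^+)=2,\qquad\ell(\widetilde A^-)=1.$$

When $n=3$ we also have $\ell(B^\pm)=0$, since a horizontal hyperplane separates $B^\pm$ from $B$.

So $\ell$ is onto, whereas the image of $\ell\circ\varphi$ is the proper ideal $(2t-1)\Lambda$. Therefore $\varphi$ is not onto, and $H_2(X_K)\neq0$. This proves Theorem 1. $\square$

## 3. The proof of Theorem 3

We use the notation of §2, and the following observation, which is also used in [O2].

**Lemma.** *Let $L$ be a knot whose projection has only double points. Let $\eta:L\to\mathbb R$ be a function which is larger at the upper preimage of each double point than at the lower one. Then $\{(\pi(p),\eta(p))\mid p\in L\}$ is a knot isotopic to $L$.*

*Proof.* Interpolate linearly between the height function and $\eta$. Every stage is an embedding. $\square$

We first treat $M=S^n$. Take $K_0$ to be the unit sphere. It suffices to isotope $K$ to a knot $K'$ whose projection has only double points and has $\mu=1$. We do so by pushing one sheet across a Whitney disc (compare [W], [R]).

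**Step 1: two discs with one corner each.** In the plane of real $z$ and real $w$, which lies in $S^2\times\mathbb C$, put

$$E_+=\{-1<z<1,\ f(z)\leq w\leq-r\},\qquad E_-=\{z<-1,\ r\leq w\leq f(z)\}.$$

On each of the two intervals, $|f|$ rises from $0$ to a single maximum and returns to $0$. So $E_+$ and $E_-$ are disjoint 2-gons. Each has one edge in $\partial U$, one edge in $A$, and no other point in $U\cup A$. The vertices of $E_\pm$ lie over $\partial D_0$ and $\partial D_\pm$.

The real $w$-direction is tangent to neither $A$ nor $\partial U$ along these edges. Hence, if $N$ is thin enough, $N\cap E_\pm$ is a collar of the edge in $A$. We round the corner of $V$ by a fixed curve in the two coordinates $|w|$ and the fiber radius of $N$. These are also coordinates on $E_\pm$ near $\Sigma_0$.

Let $W_\pm$ be the closure of $E_\pm-\pi(V)$. It is a disc, transverse to the sheets of $P$, with $W_\pm\cap P=\partial W_\pm$. Its vertex on $\Sigma_0$ has been rounded together with $V$. So it has exactly one corner $p_\pm\in\Sigma_\pm$, and contains no other singular point of $P$.

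**Step 2: the Whitney disc.** Orient $W_+$ so that its boundary leaves $p_+$ along the upper sheet and returns along the lower one. Orient $W_-$ so that its boundary leaves $p_-$ along the lower sheet and returns along the upper one.

Each boundary crosses the rounded join $\Sigma_0$ once. Connect these two points by an arc $\gamma$ in the connected manifold $\Sigma_0$. Both discs lie on the side of $P$ facing away from $\pi(V)$. On that side, form their boundary connected sum $W$ along $\gamma$: remove a small half-disc at each end of $\gamma$, and insert a thin strip $(\text{semicircle})\times\gamma$. As $\gamma$ has codimension $n-1\geq2$ in $P$, the diameter of the semicircle can be given a half turn in $P$ along the way. So we can make the sum respect the chosen orientations.

Then $W$ is an embedded 2-gon with corners $p_\pm$, transverse to the sheets of $P$, with $W\cap P=\partial W$. By the choice of orientations, one edge $\alpha$ lies in the upper sheet at both corners, and the other edge $\beta$ lies in the lower sheet at both corners.

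**Step 3: the move.** Extend $W$ slightly to an open disc. Take a tubular neighborhood of this disc whose fibers over each sheet of $P$ lie in that sheet. This gives a chart $(x,y,u)\in\mathbb R\times\mathbb R\times\mathbb R^{n-1}$ in which $P$ is the union of

$$F_\alpha=\{y=1-x^2\}\supset\alpha\qquad\text{and}\qquad F_\beta=\{y=0\}\supset\beta.$$

Choose compactly supported functions $\chi(x)\geq0$ and $\psi(u)\geq0$ such that $\chi=1$ on $[-1,1]$, the set $\{\psi\geq1\}$ is the unit ball, and $1$ is a regular value of $\psi$. Move $F_\alpha$ through the sheets

$$y=1-x^2-s\chi(x)\psi(u),\qquad0\leq s\leq1.$$

This takes place inside a compact box of the chart. Since $F_\alpha$ is the upper sheet along all of $F_\alpha\cap F_\beta$, the Lemma lets us assume that over this box $F_\alpha$ has height $1$ and $F_\beta$ has height $-1$. The move is then an isotopy of $K$. Call the result $K'$.

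At $s=1$ the two sheets meet transversely in $\{y=0,\ x^2+\psi(u)=1\}$. This set consists of two copies of $\{|u|\geq1\}$ glued along their boundaries. So the singular point set of $\pi(K')$ consists of double points and is the connected sum $\Sigma_+\sharp\Sigma_-$, which is connected. This proves the case $M=S^n$.

We next treat general $M$. Let $K_0$ be a copy of $M$ in $\mathbb R^{n+1}\times\{0\}$, separated from $K'$ by a vertical hyperplane. Form $K_1=K_0\sharp K'$ with a thin tube which crosses this hyperplane once and creates no new singular points. Then (1) and (2) hold.

The hyperplane cuts $S^{n+2}-K_1$ into two pieces, homotopy equivalent to the complements of $K_0$ and $K'$. Their intersection deformation retracts to a meridian, so its infinite cyclic covering is contractible. Hence

$$H_2(X_{K_1})\cong H_2(X_{K_0})\oplus H_2(X_{K'}),\qquad H_2(X_{K'})\neq0.$$

If (3) failed, there would be an isomorphism $H_2(X_{K_0})\to H_2(X_{K_1})$ which is $\Lambda$-linear, possibly after replacing $t$ by $t^{-1}$. Compose it with the projection onto the first summand, and square the result. We obtain a surjective, non-injective endomorphism of the finitely generated $\Lambda$-module $H_2(X_{K_0})$. This is impossible because $\Lambda$ is Noetherian. $\square$

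## 4. The proof of Theorem 2

We use the knot $K'$ of §3.

If a projection has only double points, then the points of any knot lying over it correspond to its local sheets. So all such knots are lifts of the same immersion. By the Lemma, such a knot is determined, up to isotopy and orientation, by the choice of the upper sheet along each component of the singular point set.

Let $m=1$ and $P=\pi(K')$. There are two choices, and they are realized by $K'$ and its reflection in $\mathbb R^{n+1}\times\{0\}$. Both are truly knotted.

Let $m>1$. In a quadrant near a double point of $\pi(K')$, take $m-1$ disjoint short arcs from one sheet to the other. Along each arc, push a finger of the first sheet through the second. Each finger adds one $(n-1)$-sphere of double points, so the result $P$ has $\mu(P)=m$.

By the Lemma we may first place a small disc at the start of each arc either above or below a small disc at its end, independently for the different arcs. Pushing the fingers at constant height is then an isotopy of $K'$. The $2^{m-1}$ knots obtained in this way, together with their reflections, realize all $2^m$ choices of upper sheets. Hence every knot with projection $P$ is equivalent to $\pm K$ or $\pm K^*$, and is truly knotted. $\square$

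**Note.** The value $m=0$ is impossible. If $\mu(\pi(L))=0$, the Lemma moves $L$ into $S^{n+1}=\mathbb R^{n+1}\cup\{\infty\}$. Both components of $S^{n+1}-L$ are contractible, by van Kampen's theorem and Alexander duality. So $S^{n+2}-L$ has the homotopy type of a circle. An $n$-knot with this property is unknotted, by [L1] for $n\geq4$ and [S] for $n=3$.

## References

[CS] J. S. Carter and M. Saito, *Knotted surfaces and their diagrams*, Math. Surveys Monogr. 55, Amer. Math. Soc., 1998.

[G] C. Giller, Towards a classical knot theory for surfaces in $\mathbb R^4$, *Illinois J. Math.* 26 (1982), 591–631.

[K] M. Kervaire, Les nœuds de dimensions supérieures, *Bull. Soc. Math. France* 93 (1965), 225–271.

[L1] J. Levine, Unknotting spheres in codimension two, *Topology* 4 (1965), 9–16.

[L2] J. Levine, Polynomial invariants of knots of codimension two, *Ann. of Math.* 84 (1966), 537–554.

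[M] J. Milnor, *Lectures on the h-cobordism theorem*, Princeton Univ. Press, 1965.

[O1] E. Ogasa, Singularities of the projections of $n$-dimensional knots, *Math. Proc. Cambridge Philos. Soc.* 126 (1999), 511–519; arXiv:1803.03221.

[O2] E. Ogasa, The projections of $n$-knots which are not the projection of any unknotted knot, *J. Knot Theory Ramifications* 10 (2001); arXiv:math/0003088.

[O3] E. Ogasa, Introduction to high dimensional knots, arXiv:1304.6053.

[R] D. Roseman, Elementary moves for higher dimensional knots, *Fund. Math.* 184 (2004), 291–310.

[S] J. L. Shaneson, Embeddings with codimension two of spheres in spheres and h-cobordisms of $S^1\times S^3$, *Bull. Amer. Math. Soc.* 74 (1968), 972–974.

[W] H. Whitney, The self-intersections of a smooth $n$-manifold in $2n$-space, *Ann. of Math.* 45 (1944), 220–246.
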